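# Quantum thermodynamic devices at their limit: the exact power–efficiency frontier in finite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The builders of the first engines already had to ask which substance belongs in the cylinder. Carnot's answer, that it does not matter, holds only at zero power. For quantum engines, the finite-time performance has been computed for one working medium after another, with results that differ from case to case. Here we determine the best that any $d$-level medium can do. We consider all Markovian devices whose baths obey detailed balance, with arbitrary Hamiltonians, driving speeds, and coherences, and we fix only $d$ and a contact rate for each bath. We prove that one medium, a ground state below $d-1$ degenerate levels, can absorb at least as much heat as any competitor, from every bath and at every instant. This yields the exact maximal power at every efficiency, the corresponding frontier for refrigerators, and a closed formula for the efficiency at maximum power, which always exceeds the Curzon-Ahlborn value.

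## I. Introduction

Thermodynamics is useful to engineers because it says what cannot be improved. The Carnot efficiency is the classic example, but it concerns engines that deliver no power. Once a cycle has to be completed in finite time, the working medium matters.

The review by Myers, Abah, and Deffner [1] documents this for a wide range of quantum platforms. Its endoreversible harmonic Otto engine exceeds the Curzon-Ahlborn efficiency at maximum power, and spins, condensates, and relativistic particles each come with their own performance curves. Such case studies leave open how far the improvement can go, and whether a better spectrum, a better cycle, or coherence could push it further.

The present paper answers this question for Markovian devices of any finite dimension $d$. Our main result is that power $P$ and efficiency $\eta$ obey

$$
P\le \bar\Gamma\,T_h\,\eta\;\Psi_d\!\left((1-\eta)\frac{T_h}{T_c}\right),\qquad 
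\Psi_d(\lambda)=\max_{a>0}\,a\left[\frac{d-1}{d-1+e^{a}}-\frac{d-1}{d-1+e^{\lambda a}}\right].\tag{1}
$$

Here $1/\bar\Gamma=1/\bar\Gamma_h+1/\bar\Gamma_c$, and $\bar\Gamma_{h,c}$ are the time-averaged contact rates with the hot and cold baths. Equality is attained for every $d$, every pair of temperatures and rates, and every $\eta$ between zero and the Carnot efficiency.

We recall earlier work in Sec. II and collect the necessary tools in Sec. III. Section IV contains the proof of Eq. (1) and its consequences. In Sec. V we turn to specific devices, including the finite-time Otto cycle, and Sec. VI closes with the limits of the analysis.

## II. From Curzon and Ahlborn to optimal quantum media

### A. The search for the best working medium

Curzon and Ahlborn [2] found that an endoreversible Carnot engine at maximum power has the efficiency

$$
\eta_{\rm CA}=1-\sqrt{T_c/T_h}=\frac{\eta_{\rm C}}{1+\sqrt{T_c/T_h}},\qquad \eta_{\rm C}=1-\frac{T_c}{T_h}.\tag{2}
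$$

For Otto cycles the corresponding value depends on the medium [3,4]. Behrendt and Deffner [5] recently noted that a comprehensive answer to the question of the optimal medium is still missing.

There has long been a candidate. Allahverdyan, Johal, and Mahler [6] maximized the work of a two-stroke engine numerically for three, four, and five levels, and found all excited levels to be degenerate. They also observed numerically that the resulting efficiency exceeds $\eta_{\rm CA}$ and grows with $d$, and they showed that it tends to $\eta_{\rm C}$. Highly degenerate spectra have reappeared in Refs. [7,8] and in the slow-driving analysis of Abiuso and Perarnau-Llobet [9]. Degenerate single-particle energies are optimal for free fermions [10].

The closest optimality theorems concern fast cycles. Erdman *et al.* [11] proved that fast Otto cycles maximize the power of a two-level system. Cavina *et al.* [12] treated arbitrary $d$, assuming fast driving and the absence of coherence. For a single thermalization rate per bath they obtained the optimal protocols explicitly and found a many-body advantage in power and efficiency.

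Thus, neither the degenerate medium nor its fast Otto cycle is new. What we add is the proof that nothing does better, at any speed, with any coherent driving, and for general Lindblad dissipators.

### B. General trade-off relations

Shiraishi, Saito, and Tasaki [13] derived a bound of the form $P\le\Theta\,\eta(\eta_{\rm C}-\eta)$ for Markovian engines. Tajima and Funo [14] showed that coherence between degenerate levels can make the coefficient large, and Toma *et al.* [15] have proposed a circuit-QED engine based on such a collective enhancement. In these relations $\Theta$ depends on the states and energies along the protocol. Equation (1) contains neither, and it is attained along the entire curve.

## III. Theoretical preliminaries

### A. Markovian devices and their contact rates

We set $k_B=\hbar=1$ and write $n=d-1\ge1$. The medium evolves according to

$$
\dot\rho=-i[H(t),\rho]+\mathcal N_t(\rho)+\sum_\alpha\mathcal D_{\alpha,t}(\rho).\tag{3}
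$$

The Hamiltonian is arbitrary and may contain counterdiabatic fields. The term $\mathcal N_t$ is any unital Lindblad generator, such as dephasing or control noise, and the energy it exchanges is counted as work. All coefficients are bounded, measurable functions of time. Finitely many instantaneous unitaries may be inserted.

Each $\mathcal D_\alpha$ describes the contact with a bath at temperature $T_\alpha=1/\beta_\alpha$. Suppressing $\alpha$ and $t$, the dissipator and the heat current into the medium are

$$
\mathcal D(\rho)=\sum_k\Big(A_k\rho A_k^\dagger-\tfrac12\{A_k^\dagger A_k,\rho\}\Big),\qquad J=-\sum_k\epsilon_k\,{\rm tr}\{A_k\rho A_k^\dagger\}.\tag{4}
$$

Jump $k$ delivers the heat $\epsilon_k$ to the bath. It has a reverse jump $\bar k$ with $\epsilon_{\bar k}=-\epsilon_k$, and detailed balance means $A_k=e^{\beta\epsilon_k/2}A_{\bar k}^\dagger$. If $[A_k,H]=\epsilon_kA_k$, then $J={\rm tr}\{H\mathcal D(\rho)\}$, but we do not need this condition.

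Since speeding up Eq. (3) multiplies the power, the strength of the contacts must enter any bound. We say that a contact *has rate* $\Gamma$ if there are weights $\theta_k>0$ with $\theta_k+\theta_{\bar k}=1$ such that

$$
\sum_k A_k^\dagger A_k/\theta_k\le\Gamma\,\mathbb I.\tag{5}
$$

For a single transition the smallest such $\Gamma$ is the usual relaxation rate $\gamma_\uparrow+\gamma_\downarrow$. In general it lies between $\Lambda$ and $2\Lambda$, where $\Lambda=\|\sum_kA_k^\dagger A_k\|$ is the largest total jump rate. The upper value follows from $\theta_k=1/2$.

We also assign the rate $\Gamma$ to the relaxation-time contact

$$
\mathcal D(\rho)=\Gamma(\rho^{\rm eq}-\rho),\qquad \rho^{\rm eq}=e^{-\beta H}/Z,\qquad J={\rm tr}\{H\mathcal D(\rho)\}.\tag{6}
$$

Over a cycle of duration $\tau$ we define $Q_\alpha=\int_0^\tau dt\,J_\alpha$ and $N_\alpha=\int_0^\tau dt\,\Gamma_\alpha=\bar\Gamma_\alpha\tau$. The work output is $W=\sum_\alpha Q_\alpha$, and $P=W/\tau$ and $\eta=W/Q_h$. Steady states count as cycles of any duration.

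### B. The V-medium

We call a ground state $|0\rangle$ below $n$ degenerate levels the *V-medium*. Its thermal states are $\pi_x={\rm diag}(1-x,x/n,\dots,x/n)$ with $0<x\le n/d$. Their entropy $s$, its derivative $L$, and the inverse function $\phi$ of $L$ are

$$
s(x)=-x\ln\frac xn-(1-x)\ln(1-x),\qquad L(x)=\ln\frac{n(1-x)}{x},\qquad \phi(a)=\frac{n}{n+e^a}.\tag{7}
$$

On this range $L$ is nonnegative and strictly decreasing. The state $\pi_y$ is the Gibbs state for the gap $\epsilon=T L(y)$. The jump operators

$$
A_j=\sqrt{\Gamma(1-y)}\,|0\rangle\langle j|,\qquad A_{\bar j}=\sqrt{\Gamma y/n}\,|j\rangle\langle0|,\qquad j=1,\dots,n,\tag{8}
$$

obey detailed balance for this gap, and they satisfy Eq. (5) with $\theta_j=1-y$. Acting on $\pi_x$, both Eq. (8) and Eq. (6) give

$$
\dot x=\Gamma(y-x),\qquad \beta J=\Gamma L(y)(y-x).\tag{9}
$$

### C. A concave entropy coordinate

To compare an arbitrary medium with the V-medium, we label each state by the V-state of equal von Neumann entropy,

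$$
X(\rho)=s^{-1}\big(S(\rho)\big)\in[0,n/d].\tag{10}
$$

This function is concave. The ingredients of this fact are due to Audenaert, Datta, and Ozols [16], who bounded the variance of $\ln p$ at fixed entropy and derived a concavity criterion for functions of $S$. A related extremal problem was solved by Reeb and Wolf [17]. We give the argument in full because we also need the case of equality.

Let $p$ be a strictly positive, nonuniform distribution on $d$ points with entropy $S$, and let $x=X(p)$. Then

$$
{\rm var}(p)\equiv\sum_ip_i(\ln p_i+S)^2\le x(1-x)L(x)^2,\tag{11}
$$

with equality only for permutations of $\pi_x$.

To see this, maximize $G=\sum_ip_i\ln^2p_i$ over the compact set of distributions with entropy $S$. A maximizer has two distinct nonzero entries, since otherwise its variance would vanish. Hence the two constraints, normalization and entropy, are regular.

A maximizer has no zero entry. Raising such an entry to $\delta$ adds $\delta\ln^2\delta$ to $G$, whereas restoring the constraints with two distinct nonzero entries costs only $O(\delta|\ln\delta|)$.

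The Lagrange conditions then state that every $\ln p_i$ is a root of one monic quadratic, with roots $\ell_-<\ell_+$. The Hessian of the Lagrangian is diagonal with entries $(2\ln p_i-\ell_+-\ell_-)/p_i$, which are positive at $\ell_+$. If $\ell_+$ occurred twice, the direction $(1,-1)$ on those entries would be tangent to both constraints and would violate the second-order condition. The maximizer is therefore a permutation of $\pi_x$, whose variance is the right side of Eq. (11).

Now differentiate $S=s(X)$ twice along a line $p+tw$ with $\sum_iw_i=0$. Since $L'=-1/[x(1-x)]$,

$$
L(x)\,X''=-\sum_i\frac{w_i^2}{p_i}+\frac{\big[\sum_iw_i(\ln p_i+S)\big]^2}{x(1-x)L(x)^2}\le0,\tag{12}
$$

by the Cauchy-Schwarz inequality and Eq. (11). The uniform distribution is the maximum of $X$, so concavity also holds on lines through that point. It extends to density matrices, because dephasing in the eigenbasis of a mixture can only increase the entropies of its components.

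Concavity implies the inequality on which the rest of the paper is built. For a full-rank state $\sigma$ and any state $\rho$,

$$
{\rm tr}\{(\rho-\sigma)\ln\sigma\}\le L(y)\,(y-x),\qquad x=X(\rho),\quad y=X(\sigma).\tag{13}
$$

Indeed, let $q$ be the spectrum of $\sigma$, and let $p$ be the diagonal of $\rho$ in the same basis. For $q$ nonuniform, the tangent plane at $q$ gives

$$x\le X(p)\le y-\frac{1}{L(y)}\sum_i(p_i-q_i)\ln q_i,$$

which is Eq. (13). For $q$ uniform both sides of Eq. (13) vanish.

Suppose that equality holds with $x\ne y$ and $L(y)>0$. Then $X$ is affine with nonzero slope between $q$ and $p$. By Eq. (12), $q$ saturates Eq. (11), and so $\sigma$ has the spectrum of $\pi_y$.

## IV. One medium that outperforms all others

### A. Thermal contacts as relaxation steps

We first show that no contact of rate $\Gamma>0$ does better than a suitable relaxation step. For every full-rank $\rho$ there is a full-rank state $\sigma$ such that

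$$
\dot S_{\mathcal D}\equiv-{\rm tr}\{\mathcal D(\rho)\ln\rho\}=\Gamma\,{\rm tr}\{(\rho-\sigma)\ln\rho\},\qquad \beta J\le\Gamma\,{\rm tr}\{(\rho-\sigma)\ln\sigma\}.\tag{14}
$$

For the contact (6) we take $\sigma=\rho^{\rm eq}$.

For the contact (4) we work in the eigenbasis $\rho=\sum_ip_i|i\rangle\langle i|$, as in Ref. [18]. Within each degenerate eigenspace we choose the basis that diagonalizes the corresponding block of $\mathcal D(\rho)$. This makes the $\sigma$ constructed below unique and measurable in time.

A transition $e=(k,i\to j)$ carries the flow $f_e=p_i|\langle j|A_k|i\rangle|^2$, and its reverse is $\bar e=(\bar k,j\to i)$. Pairs with zero flow are omitted. We have

$$\dot S_{\mathcal D}=\sum_ef_e\ln\frac{p_i}{p_j},\qquad J=-\sum_e\epsilon_kf_e,\qquad \ln\frac{f_e}{f_{\bar e}}=\beta\epsilon_k+\ln\frac{p_i}{p_j},$$

where the last relation is detailed balance. Therefore,

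$$
\dot S_{\mathcal D}-\beta J=\frac12\sum_e(f_e-f_{\bar e})\ln\frac{f_e}{f_{\bar e}}.\tag{15}
$$

Next, define $u_e=f_e/\theta_k$ and $u'_e=\theta_{\bar k}(u_e+u_{\bar e})$. These satisfy

$$u_e-u'_e=f_e-f_{\bar e},\qquad \frac{u_e/u'_e}{u_{\bar e}/u'_{\bar e}}=\frac{f_e}{f_{\bar e}}.$$

Combining the terms $e$ and $\bar e$ shows that

$$
\dot S_{\mathcal D}-\beta J=\sum_e\psi(u_e,u'_e),\qquad\psi(u,u')=(u-u')\ln\frac u{u'}.\tag{16}
$$

By Eq. (5), the number $m_i=\Gamma p_i-\sum_{e\text{ from }i}u_e$ is nonnegative. We set

$$
\Gamma q_i=m_i+\sum_{e\text{ from }i}u'_e=\Gamma p_i+\langle i|\mathcal D(\rho)|i\rangle .\tag{17}
$$

The first expression shows that $q_i>0$, and the second that $\sum_iq_i=1$. Thus $\sigma=\sum_iq_i|i\rangle\langle i|$ is a full-rank state, and it satisfies the equality in Eq. (14).

The function $\psi$ is jointly convex and homogeneous, and hence subadditive. Adding $\psi(m_i,m_i)=0$ to the terms leaving $i$, we obtain

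$$\dot S_{\mathcal D}-\beta J\ge\Gamma\sum_i(p_i-q_i)\ln\frac{p_i}{q_i}.$$

Subtracting this from the equality in Eq. (14) gives the bound on $\beta J$.

### B. Reduction to a single variable

Consider a full-rank solution of Eq. (3), and write $x(t)=X(\rho(t))$ and $y_\alpha(t)=X(\sigma_\alpha(t))$. Since $X$ is concave, it is locally Lipschitz on full-rank states, and so $x(t)$ is Lipschitz. For almost all $t$,

$$
\beta_\alpha J_\alpha\le\Gamma_\alpha L(y_\alpha)(y_\alpha-x),\qquad\dot x\ge\sum_\alpha\Gamma_\alpha(y_\alpha-x).\tag{18}
$$

The first relation combines Eqs. (13) and (14).

For the second, note that the Hamiltonian and $\mathcal N_t$ cannot lower the entropy. Equation (14), together with Eq. (13) with $\rho$ and $\sigma$ exchanged, then gives

$$L(x)\dot x=\dot S\ge L(x)\sum_\alpha\Gamma_\alpha(y_\alpha-x).$$

If $L(x)>0$ we divide by it. If $L(x)=0$, then $x=n/d$ is maximal, so that $\dot x=0$ and $y_\alpha\le x$.

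Equation (18) is Eq. (9) with inequalities. This suggests comparing the device with a *twin*: a V-medium with the same rates $\Gamma_\alpha(t)$, which presents the gap $T_\alpha L(y_\alpha(t))$ to bath $\alpha$. If only one bath is coupled at a time, the twin is simply a V-medium with a driven gap.

On a cycle with $\sum_\alpha N_\alpha>0$, the twin's population $\tilde x$ is the unique periodic solution of $\dot{\tilde x}=\sum_\alpha\Gamma_\alpha(y_\alpha-\tilde x)$. By Eq. (18), the product $(x-\tilde x)\exp\big(\int_0^t\sum_\alpha\Gamma_\alpha\big)$ is nondecreasing. As $x-\tilde x$ is periodic, it must be nonnegative. With $L\ge0$ we arrive at our first result.

**Result 1.** *For every full-rank cycle of a $d$-level device with any number of baths, the twin has the same period and contact rates, and*

$$
\tilde J_\alpha(t)=T_\alpha\Gamma_\alpha L(y_\alpha)(y_\alpha-\tilde x)\ \ge\ J_\alpha(t)\quad\text{for all }\alpha\text{ and almost all }t.\tag{19}
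$$

For an engine, the twin draws at least as much heat from the hot bath and rejects no more to the cold one. Its power and its efficiency are therefore both at least as large. This holds for any prescribed schedule of contacts, fast or slow.

### C. Optimizing over all protocols

Now consider two baths with $N_1,N_2>0$. Let $\Sigma_1=\beta_1Q_1$ be the entropy drawn from the first bath and $\Sigma_2=-\beta_2Q_2$ the entropy delivered to the second, and put $N=N_1N_2/(N_1+N_2)$. For $0<r<1$ define

$$
h(r)=\sup_{0\le a<b}F(a,b),\qquad F(a,b)=[\phi(a)-\phi(b)]\,(a-rb).\tag{20}
$$

We bound $\Sigma_1-r\Sigma_2$ with the help of a state-dependent Lagrange multiplier. Let $c_1=h\,(N/N_1)^2$ and $c_2=h\,(N/N_2)^2$, so that $\sqrt{c_1}+\sqrt{c_2}=\sqrt h$ and $N_1c_1+N_2c_2=Nh$. Define

$$
\mu(x)=\max\Big\{rL(x),\ \sup_{x<y\le n/d}\Big[L(y)-\frac{c_1}{y-x}\Big]\Big\}.\tag{21}
$$

This function is nonincreasing, and $0\le rL\le\mu\le L$. For all $x,y,z\in(0,n/d]$ it satisfies

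$$
(y-x)\,[L(y)-\mu(x)]\le c_1,\qquad(z-x)\,[rL(z)-\mu(x)]\le c_2.\tag{22}
$$

The first inequality holds by definition for $y>x$. For $y\le x$ its left side is nonpositive, because $L(y)\ge L(x)\ge\mu(x)$.

The left side of the second inequality is likewise nonpositive for $z\ge x$. For $z<x$ we need $\mu(x)\le rL(z)+c_2/(x-z)$. This is clear for the first entry in Eq. (21). For the second entry, Eq. (20) and the Cauchy-Schwarz inequality give

$$
L(y)-rL(z)\le\frac{h}{y-z}\le\frac{c_1}{y-x}+\frac{c_2}{x-z}\qquad(z<x<y).
$$

Combining Eqs. (18) and (22), and using $\mu\ge0$, we find

$$\beta_1J_1+r\beta_2J_2\le\Gamma_1c_1+\Gamma_2c_2+\mu(x)\dot x.$$

The last term integrates to $\int_{x(0)}^{x(\tau)}dx\,\mu(x)$. Since $0\le\mu\le s'$, any run of duration $\tau$ obeys

$$
\Sigma_1-r\Sigma_2\le N\,h(r)+\max\{0,\,S(\rho(\tau))-S(\rho(0))\}.\tag{23}
$$

Equation (3) preserves full rank, so Eq. (23) holds for every full-rank initial state. Both sides are continuous in $\rho(0)$, and hence it holds for all initial states. On a cycle the last term vanishes.

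### D. The frontier in closed form

It remains to evaluate $h(r)$. The function $F$ is positive precisely in the cone $rb<a<b$. It vanishes on the boundary of the cone and, being at most $a\phi(a)$, also at infinity. Its supremum is thus attained at a stationary point.

Write $\xi=(a-\ln n)/2$ and $v=(b-a)/2$. Then

$$-\phi'(a)=\frac{1}{4\cosh^2\xi},\qquad \phi(a)-\phi(b)=\frac{\sinh v}{2\cosh\xi\cosh(\xi+v)}.$$

The conditions $\partial_aF=\partial_bF=0$ become

$$
\cosh\xi=\sqrt r\,\cosh(\xi+v),\qquad a-rb=2\sqrt r\,\sinh v.\tag{24}
$$

Solving them in terms of $v$ gives

$$
e^{2\xi}=\frac{1-\sqrt r\,e^{-v}}{\sqrt r\,e^{v}-1},\qquad a=\frac{2(rv+\sqrt r\sinh v)}{1-r},\qquad b=a+2v,\tag{25}
$$

which requires $\sqrt r\,e^v>1$. The definition of $\xi$ then fixes $v$ through

$$
\ln(d-1)=\frac{2(rv+\sqrt r\sinh v)}{1-r}+\ln\frac{\sqrt r\,e^{v}-1}{1-\sqrt r\,e^{-v}}.\tag{26}
$$

The $v$-derivative of the logarithm on the right has the sign of $\cosh v-\sqrt r$, which is positive. The right side therefore increases strictly from $-\infty$ to $\infty$. Equation (26) has a unique solution $v=v_d(r)$, which is continuous in $r$ and grows strictly and without bound with $d$. In particular, the maximizer of $F$ is unique.

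At the maximizer $F=r\sinh^2v/\cosh^2\xi$. Inserting Eq. (25), we obtain

$$
h(r)=2\sqrt r\,\cosh v-1-r,\qquad\lambda(r)\equiv\frac ba=\frac{v+\sqrt r\sinh v}{rv+\sqrt r\sinh v}.\tag{27}
$$

The maximizer also maximizes $F$ along its own ray, so that

$$h(r)=[1-r\lambda(r)]\,\Psi_d(\lambda(r)).$$

Together with Eq. (27), this is a parametric formula for the function $\Psi_d$ of Eq. (1).

Every $\lambda>1$ occurs as $\lambda(r)$. First, $1<\lambda(r)<1/r$, so $\lambda\to1$ as $r\to1$. Second, Eq. (26) implies $1<\sqrt r\,e^v<d$. As $r\to0$, $v$ therefore diverges while the denominator in Eq. (27) stays bounded, and $\lambda\to\infty$.

We also need the estimates

$$
g_d\,(1-1/\lambda)\le\Psi_d(\lambda)\le C_d\,(1-1/\lambda),\qquad g_d=\max_{a>0}a\phi(a),\quad C_d=\max_{a>0}\,[-a^2\phi'(a)].\tag{28}
$$

For the lower bound, evaluate $a\phi(a)-\lambda^{-1}(\lambda a)\phi(\lambda a)$ at the maximizer of $a\phi(a)$. For the upper bound, integrate $-\phi'(t)\le C_d/t^2$ from $a$ to $\lambda a$. The upper bound is asymptotically exact as $\lambda\to1$. The constant $C_d$ is the largest heat capacity of a $d$-level system, and Reeb and Wolf [17] showed that $\frac14\ln^2n<C_d<\frac14\ln^2n+1$.

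Now take any cycle with $\Sigma_1>0$, and let $\lambda=\Sigma_2/\Sigma_1$. If $\lambda\le1$, Eq. (23) would give $\Sigma_1\le Nh(r)/(1-r)\le N\Psi_d(\lambda(r))$ for all $r$. By Eq. (28) this tends to zero as $r\to1$, which is a contradiction. Hence $\lambda>1$. We choose $r$ with $\lambda(r)=\lambda$ and divide Eq. (23) by $1-r\lambda>0$.

**Result 2.** *Every cyclic $d$-level device between two baths with $\Sigma_1>0$ satisfies $\Sigma_2>\Sigma_1$ and*

$$
\Sigma_1\le\frac{N_1N_2}{N_1+N_2}\,\Psi_d\!\left(\frac{\Sigma_2}{\Sigma_1}\right).\tag{29}
$$

*Equality is attained for all $d$, $N_1$, $N_2$, and all ratios $\Sigma_2/\Sigma_1>1$.*

To attain it, couple the V-medium to both baths at constant rates, with $y_1=\phi(a)$ and $y_2=\phi(\lambda a)$, where $a$ is the maximizer in $\Psi_d(\lambda)$. The steady state of Eq. (9) has $\Sigma_1=Na(y_1-y_2)$ and $\Sigma_2=\lambda\Sigma_1$.

Taking bath 1 to be the hot one gives Eq. (1). Taking it to be the cold one gives the exact frontier for refrigerators. At coefficient of performance $\varepsilon$, the largest cooling power is $\bar\Gamma\,T_c\,\Psi_d\big((1+1/\varepsilon)T_c/T_h\big)$.

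### E. Efficiency at maximum power

For $r=T_c/T_h$ we have $W=T_h(\Sigma_1-r\Sigma_2)$ and $\eta=1-r\lambda$. Equations (23) and (27), with the uniqueness of the maximizer, then give the following.

**Result 3.** *Let $v$ solve Eq. (26) with $r=T_c/T_h$. The largest power of any $d$-level engine is*

$$
P_{\max}=\bar\Gamma\left(2\sqrt{T_hT_c}\,\cosh v-T_h-T_c\right),\tag{30}
$$

*and every engine that delivers it has the efficiency*

$$
\eta^*_d=\frac{\eta_{\rm C}}{1+\sqrt{T_c/T_h}\;\,v/\sinh v}.\tag{31}
$$

This differs from Eq. (2) only by the factor $v/\sinh v$, which is smaller than one and decreases with $d$. For all temperatures and contact rates, therefore,

$$\eta_{\rm CA}<\eta_2^*<\eta_3^*<\dots<\eta_{\rm C}.$$

This proves the ordering seen numerically in Ref. [6]. For large $d$, Eq. (26) gives $\sqrt r\,e^v\simeq\eta_{\rm C}\ln d$. Hence $P_{\max}\simeq\bar\Gamma(T_h-T_c)\ln d$ and $\eta_{\rm C}-\eta_d^*\simeq2(T_c/T_h)\ln\ln d/\ln d$.

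A simpler trade-off relation follows from Eq. (28),

$$
P\le\bar\Gamma\,C_d\,T_h\,\frac{\eta\,(\eta_{\rm C}-\eta)}{1-\eta}.\tag{32}
$$

It has the form found in Ref. [13], but with a coefficient that is independent of the protocol and cannot be lowered. At fixed power and contact rates, the gap to the Carnot efficiency cannot close faster than $1/\ln^2d$.

## V. Physical platforms

### A. Finite-time Otto engines

For the Otto cycle we can be exact at every cycle duration. We use the contact (6), which plays the role of Fourier's law in the endoreversible analysis of Ref. [1]. The four strokes are:

(1) *Compression:* an arbitrary unitary, during which the Hamiltonian changes from an arbitrary $H_c$ to an arbitrary $H_h$.

(2) *Isochoric heating:* contact with the hot bath at fixed $H_h$, with $N_h=\Gamma_h\tau_h$.

(3) *Expansion:* a second arbitrary unitary, during which the Hamiltonian returns to $H_c$.

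(4) *Isochoric cooling:* contact with the cold bath at fixed $H_c$, with $N_c=\Gamma_c\tau_c$.

The limit cycle has full rank, and $y_h=\phi(a)$ and $y_c=\phi(b)$ are constants. The twin is thus itself an Otto engine. By Eq. (9), its population changes on each isochore by $K(y_h-y_c)$, where

$$
K=\frac{(1-e^{-N_h})(1-e^{-N_c})}{1-e^{-N_h-N_c}}.\tag{33}
$$

Result 1 gives $\Sigma_1\le Ka(y_h-y_c)$ and $\Sigma_2\ge Kb(y_h-y_c)$. For an engine this requires $b>a$, and so $\Sigma_1-r\Sigma_2\le Kh(r)$. Arguing as in Sec. IV D, we obtain our last result.

**Result 4.** *For all stroke times, every such $d$-level Otto engine obeys*

$$
W\le K\,T_h\,\eta\;\Psi_d\!\left((1-\eta)\frac{T_h}{T_c}\right).\tag{34}
$$

*The V-medium attains the bound, and equality requires both $H_h$ and $H_c$ to have $d-1$ degenerate excited levels. The efficiency at maximum power is $\eta_d^*$, independently of the stroke times.*

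The V-medium attains the bound with the optimal gaps $T_ha$ and $T_cb$. Its Hamiltonians commute, so its work strokes can be arbitrarily short without friction.

Conversely, equality forces the optimal values $b>a>0$ and equality in Eq. (19). Then $x=\tilde x$ lies strictly between $y_c$ and $y_h$ on both isochores, and Eq. (13) is saturated. By Sec. III C, both Gibbs states have the spectrum of a V-state.

For short cycles $K/N\to1$. Equation (1) is therefore also approached by engines that touch only one bath at a time.

We can now compare with the endoreversible harmonic engine of Refs. [1,3], with its Fourier constants set equal to $\Gamma_h$ and $\Gamma_c$. There the ratio $T/\omega$ obeys the same linear recursion as $\tilde x$. It changes on each isochore by $K(T_h/\omega_2-T_c/\omega_1)$, and $\eta=1-\omega_1/\omega_2$. Since the heat capacity of the oscillator is below one,

$$W<KT_h\,\eta\,(1-1/\lambda),\qquad \lambda=(1-\eta)\,T_h/T_c.$$

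By Eq. (28), the V-medium does better by more than the factor $g_d$, and $g_d\ge2\phi(2)\ge16/(8+e^2)>1$ for $d\ge9$. Nine levels thus suffice to outperform the harmonic engine at every efficiency, for all temperatures and stroke times.

### B. Quantum dots

The steady-state optimum is a thermoelectric device. Consider a Coulomb-blockaded dot that is either empty or holds one electron in one of $n$ degenerate orbitals, in the sequential-tunneling description. Each lead acts as in Eq. (8), with the gap given by the orbital energy minus the chemical potential of that lead. Gate and bias voltages set $a$ and $b$ independently, so the dot can reach every point of the frontier. For $d=2$ this is the engine of Esposito, Lindenberg, and Van den Broeck [19].

### C. Masers and collective coherence

In the three-level maser [20], each bath acts on one transition, with $\Gamma_\alpha=\gamma_{\alpha\uparrow}+\gamma_{\alpha\downarrow}$. Within the description (3) and (4), its power obeys Eq. (1) with $d=3$, whatever the strength and shape of the coherent drive.

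More generally, the optimal device is diagonal in a fixed basis. At given dimension and contact rates, no coherent engine beats the best incoherent one. This is consistent with the collective enhancements of Refs. [14,15], in which coherent sums of jump operators enlarge the norm in Eq. (5). Coherence can also help when the spectrum cannot be chosen freely.

## VI. Final remarks

The finite-time performance of a quantum engine depends on its working medium, but this dependence has an exactly known ceiling. In each finite dimension a single medium dominates all others, and its frontier is given by Eq. (1).

The proof assumes Markovian dynamics and thermal baths, and it concerns average currents. It does not cover strong coupling, squeezed reservoirs, or fluctuations. Result 4 establishes the degenerate spectrum proposed in Ref. [6] for Otto cycles, but not for the more general two-body unitaries considered there. Finally, the optimum requires an $n$-fold degeneracy, which in a many-body system typically calls for strong interactions. How closely local Hamiltonians can approach the frontier remains open.
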